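\documentclass[a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{xspace}
\usepackage{thmtools}
\usepackage{thm-restate}
\usepackage[margin=1.2in]{geometry}

\newcommand{\Yes}{\textsc{Yes}\xspace}
\newcommand{\No}{\textsc{No}\xspace}
\newcommand{\phisub}{\textsc{$\Phi$-Subset}\xspace}
\newcommand{\phiext}{\textsc{$\Phi$-Ex\-ten\-sion}\xspace}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\cost}{cost}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\problem}[4]{%
  \begin{center}
  \fbox{\begin{minipage}{0.95\textwidth}
    #1\smallskip\\
    \begin{tabular}{@{}lp{0.82\textwidth}}
      Input: & #2\\
      #3: & #4
    \end{tabular}
  \end{minipage}}
  \end{center}}

\title{Multivariate Subroutines via the Binomial Theorem}
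\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a \phisub problem, an instance of size $N$ describes a universe of $n$
elements, and we look for a subset with property $\Phi$. Gaspers and Lee proved
that if one can decide in time $b^{n-|X|}c^kN^{O(1)}$ whether a set $X$ extends to
a solution by at most $k$ elements, then a randomized algorithm finds a solution
in time $(1+b-\frac1c)^nN^{O(1)}$. The case $b=1$ is the monotone local search
theorem of Fomin, Gaspers, Lokshtanov and Saurabh. We give a proof whose only
calculation is the expansion of $\bigl((1-\frac1c)+\frac1c\bigr)^{|S|}=1$. It does
not guess the size of the solution, optimize the size of a sample, or estimate a
binomial coefficient. The same identity gives short, self-contained proofs of
\begin{itemize}
  \item the deterministic version of the theorem,
  \item the upper bound on the number of solutions, and
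  \item the enumeration version.
\end{itemize}
In the deterministic and enumeration versions, the overhead drops from
$2^{o(n)}$ to a polynomial.
\end{abstract}

\section{Introduction}

Many exponential-time algorithms search a universe for a subset with a prescribed
property, such as a small feedback vertex set among the vertices of a graph.
Monotone local search is a general way to beat exhaustive search for such
problems: guess part of a solution at random, and let a parameterized algorithm
find the rest. This paper simplifies the proof that the method works.

We use the formalism of \cite{FGLS,GL}. An \emph{implicit set system} $\Phi$
assigns to each instance $I\in\{0,1\}^*$ a universe $U_I$ and a family $\cF_I$ of
subsets of $U_I$, called \emph{solutions}. We write $n=|U_I|$ and $N=|I|\ge n$.
As in those papers, computing $U_I$ and testing membership in $\cF_I$ are assumed
to take polynomial time. Two problems are associated with $\Phi$.

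\problem{\phisub}{An instance $I$.}{Output}{A member of $\cF_I$, or \No if
$\cF_I$ is empty.}
\problem{\phiext}{An instance $I$, a subset $X$ of $U_I$, and an integer
$k\ge0$.}{Question}{Can $X$ be turned into a member of $\cF_I$ by adding at most
$k$ elements?}

Fomin, Gaspers, Lokshtanov and Saurabh \cite{FGLS} turned any $c^kN^{O(1)}$ time
algorithm for \phiext into a randomized $(2-\frac1c)^nN^{O(1)}$ time algorithm for
\phisub. Gaspers and Lee \cite{GL} allowed the subroutine time
$b^{n-|X|}c^kN^{O(1)}$ and obtained the base $1+b-\frac1c$. Both proofs guess the
size $k$ of a solution, sample sets of one carefully chosen size $t$, and then
have to estimate
\begin{equation}\label{eq:old}
  \max_{0\le k\le n}\ \min_{0\le t\le k}\
  \frac{\binom nt}{\binom kt}\,b^{n-t}c^{k-t}.
\end{equation}
In \cite{GL} the estimate splits into two cases at $k=n/(bc)$. One case needs an
inequality proved by two rounds of differentiation, and the other locates the
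largest term of a negative binomial series. Derandomization then requires a
separate construction, the set-inclusion families of \cite{FGLS}, and loses a
factor $2^{o(n)}$.

Later work keeps this outline. The extension to approximation by Esmer et al.\
\cite{EKMNS22} is analyzed through entropy estimates for binomial coefficients,
and the extension to predictions by Belova, Dementiev and Sagunov \cite{BDS}
builds on \eqref{eq:old} with $b=1$ and on set-inclusion families. Most recently,
Gaspers \cite{Gaspers26} let the running time of the subroutine depend on the
sample. His criterion compares an exponential moment of a solution with
$\binom nt$, for some sample size $t$.\footnote{Only excerpts of
\cite{Gaspers26} were available to us, so we cannot rule out overlap with parts
of it that we have not seen.}

In this paper, the expression \eqref{eq:old} does not arise. We sample every
element independently, and we make each call to the subroutine with probability
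inversely proportional to its running time. A trial therefore takes expected
polynomial time. The probability that it makes a call leading to a given solution
is exactly $(1+b-\frac1c)^{-n}$, whatever the size of that solution. The terms of
this calculation form a fractional set cover, and rounding it greedily gives the
deterministic algorithm.

Several ingredients are borrowed. Sampling and then extending is the idea of
\cite{FGLS}. Discarding work at random is known in Monte Carlo simulation as
Russian roulette \cite{HH}, and summing over all starting points by the binomial
theorem is familiar from Sch\"oning's analysis of local search \cite{Schoning}.
Our derandomization uses the greedy set cover argument of Lov\'asz \cite{Lovasz}
and Chv\'atal \cite{Chvatal} on a constant number of blocks. Dantsin et al.\
\cite{Dantsin} and Moser and Scheder \cite{MS} did this for satisfiability, and
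Stoian \cite{Stoian} recently used weighted greedy covers of blocks for subset
convolution. Families of extension queries, their costs, and their products over
parts of the universe appear in Esmer et al.\ \cite{EKMNS23}. Our contribution is
the sampling rule and the resulting fractional cover, which handle all solution
sizes at once. None of the proofs below relies on a result from these papers.

\section{Preliminaries}

Throughout, $b,c\ge1$ are constants and
\[
  \alpha = b+\Bigl(1-\frac1c\Bigr).
\]
For every finite set $S$, the binomial theorem (with $0^0=1$) gives
\begin{equation}\label{eq:one}
  \sum_{X\subseteq S}\Bigl(1-\frac1c\Bigr)^{|X|}\Bigl(\frac1c\Bigr)^{|S\setminus X|}=1 .
\end{equation}

A randomized algorithm for \phisub must never output a non-solution, and must
find a solution with probability greater than $\frac12$ if there is one.

We may assume that an algorithm for \phiext returns a solution whenever it
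answers \Yes. Indeed, if $(I,X,k)$ is a \Yes-instance and $X\notin\cF_I$, then
$(I,X\cup\{u\},k-1)$ is a \Yes-instance for some $u\notin X$. We find such a $u$
by trying them all, and repeat. This takes at most $n^2$ further calls, and since
$b,c\ge1$, each obeys the time bound of the first.

As in \cite{FGLS,GL}, the algorithms know $b$ and $c$. We take them to be
rational, so that all our biased coins can be simulated with fair bits in expected
polynomial time. Irrational constants may be rounded up to multiples of $1/n$,
which adds at most $2/n$ to $\alpha$ and multiplies $\alpha^n$ by at most $e^2$.

\section{Results}

The main result is Theorem~1 of \cite{GL}.

\begin{restatable}{theorem}{thmRandom}\label{thm:random}
Suppose that \phiext can be decided in time $b^{n-|X|}c^kN^{O(1)}$. Then a
randomized algorithm solves \phisub in time $(1+b-\frac1c)^nN^{O(1)}$.
\end{restatable}

\noindent
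The same bound holds deterministically. Theorem~2 of \cite{GL} has the exponent
$n+o(n)$ in place of $n$.

\begin{restatable}{theorem}{thmDet}\label{thm:det}
Suppose that \phiext can be decided deterministically in time
$b^{n-|X|}c^kN^{O(1)}$. Then a deterministic algorithm solves \phisub in time
$(1+b-\frac1c)^nN^{O(1)}$.
\end{restatable}

\noindent
For $X\subseteq U_I$ and $0\le k\le n-|X|$, let $\cF_{I,X}^k$ consist of the
$k$-element sets $Y\subseteq U_I\setminus X$ with $X\cup Y\in\cF_I$. Following
\cite{GL}, call $\Phi$ \emph{$(b,c)$-uniform} if always
$|\cF_{I,X}^k|\le b^{n-|X|}c^kn^{O(1)}$, and \emph{efficiently $(b,c)$-uniform} if
$\cF_{I,X}^k$ can always be listed in time $b^{n-|X|}c^kN^{O(1)}$. The next two
statements are Theorems~3 and~4 of \cite{GL}, the latter again with $n+o(n)$
improved to $n$.

\begin{restatable}{theorem}{thmCount}\label{thm:count}
Every instance of a $(b,c)$-uniform implicit set system has at most
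$(1+b-\frac1c)^nn^{O(1)}$ solutions.
\end{restatable}

\begin{restatable}{theorem}{thmEnum}\label{thm:enum}
For an efficiently $(b,c)$-uniform implicit set system, all solutions of an
instance can be listed in time $(1+b-\frac1c)^nN^{O(1)}$.
\end{restatable}

\section{Independent Sampling and Multivariate Subroutines}

This section contains the whole proof of Theorem~\ref{thm:random}. Let $\cB$ be
the given algorithm for \phiext. A \emph{trial} consists of two steps.

\begin{enumerate}
  \item Form $X\subseteq U_I$ by independently taking each element with
  probability $(1-\frac1c)/\alpha$ and leaving it out with probability $b/\alpha$.
  \item For each $k\in\{0,\dots,n-|X|\}$, run $\cB$ on $(I,X,k)$ with probability
  $1/(b^{n-|X|}c^k)$. Output any solution found.
\end{enumerate}

\begin{lemma}\label{lem:trial}
A trial takes expected time $N^{O(1)}$. If $\cF_I\ne\emptyset$, it finds a
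solution with probability at least $\alpha^{-n}$.
\end{lemma}

\begin{proof}
Given $X$, each of the at most $n+1$ possible calls takes time
$b^{n-|X|}c^kN^{O(1)}$ and is made with probability $1/(b^{n-|X|}c^k)$. This proves
the first claim.

Now fix $S\in\cF_I$. The trial finds a solution if $X\subseteq S$ and the call
with $k=|S\setminus X|$ is made. By \eqref{eq:one}, this has probability
\[
  \sum_{X\subseteq S}
  \frac{(1-\frac1c)^{|X|}\,b^{n-|X|}}{\alpha^n}\cdot
  \frac{1}{b^{n-|X|}\,c^{|S\setminus X|}}
  \;=\;\alpha^{-n}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:random}]
Run $\lceil2\alpha^n\rceil$ independent trials. By Lemma~\ref{lem:trial}, their
expected total time is at most some $T=\alpha^nN^{O(1)}$. Stop after at most $4T$
steps, and answer \No if no solution has been found. If a solution exists, all
trials fail with probability at most $(1-\alpha^{-n})^{2\alpha^n}\le e^{-2}$. By
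Markov's inequality, the time limit is exceeded with probability at most
$\frac14$. Finally, $e^{-2}+\frac14<\frac12$.
\end{proof}

\begin{remark}
The subroutine may itself be randomized with one-sided error. After
amplification, it returns a solution on a \Yes-instance with probability at least
$\frac12$, so it suffices to double the number of trials.
\end{remark}

\begin{remark}
Although we do not need it, the same identity bounds \eqref{eq:old} by $\alpha^n$,
with no polynomial factor. Fix $k$ and let $M$ be the inner minimum. For every
$t\le k$ we have
$M\binom kt(1-\frac1c)^t(\frac1c)^{k-t}\le\binom nt(1-\frac1c)^tb^{n-t}$, and
summing over $t$ gives $M\le\alpha^n$.
\end{remark}

\section{Derandomization}

To prove Theorem~\ref{thm:det}, we replace the random calls by a fixed list of
calls that works for every possible solution.

\begin{definition}
Let $U$ be a set of size $n$. A \emph{query} on $U$ is a pair $q=(X,k)$ with
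$X\subseteq U$ and $0\le k\le n-|X|$. Its \emph{cost} is
$\cost(q)=b^{n-|X|}c^k$, and it \emph{covers} a set $S\subseteq U$ if
$X\subseteq S$ and $|S\setminus X|=k$. A \emph{cover} for $U$ is a list of queries
such that every subset of $U$ is covered by one of them. The cost of a cover is
the sum of the costs of its queries.
\end{definition}

\noindent
Give the query $(X,k)$ the weight $w(X,k)=(1-\frac1c)^{|X|}c^{-k}$. Then
\eqref{eq:one} says that
\begin{equation}\label{eq:frac}
  \sum_{q\text{ covers }S}w(q)=1\qquad\text{for every }S\subseteq U.
\end{equation}
Since each $X$ occurs in at most $n+1$ queries, we also have
\begin{equation}\label{eq:total}
  \sum_q w(q)\cost(q)\;\le\;(n+1)\sum_{X\subseteq U}
  \Bigl(1-\frac1c\Bigr)^{|X|}b^{n-|X|}\;=\;(n+1)\,\alpha^n .
\end{equation}
Thus $w$ is a cheap fractional cover. We round it greedily, as in
\cite{Lovasz,Chvatal}.

\begin{lemma}\label{lem:greedy}
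For a set of size $n$, a cover of cost at most $(n+1)^2\alpha^n$ can be computed
in time $8^nn^{O(1)}$.
\end{lemma}

\begin{proof}
Let $W=(n+1)\alpha^n$. Suppose that $r>0$ subsets are still uncovered, and let
$g(q)$ count those that $q$ covers. Add to the list a query $q^*$ maximizing
$g(q)/\cost(q)$. By \eqref{eq:frac} and \eqref{eq:total},
\[
  r=\sum_qw(q)g(q)\le\frac{g(q^*)}{\cost(q^*)}\sum_qw(q)\cost(q)
  \le\frac{g(q^*)}{\cost(q^*)}\,W .
\]
Hence $g(q^*)\ge1$ and
\[
  \cost(q^*)\le W\,\frac{g(q^*)}{r}
  \le W\Bigl(\frac1r+\frac1{r-1}+\dots+\frac1{r-g(q^*)+1}\Bigr).
\]
Repeat until $r=0$. The total cost is at most
$W(1+\frac12+\dots+\frac1{2^n})\le(n+1)W$. There are at most $2^n$ rounds, and each
compares at most $(n+1)2^n$ queries with at most $2^n$ sets.
\end{proof}

\noindent
This construction is too slow for the whole universe, so we apply it to blocks,
as in \cite{Dantsin,MS}.

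\begin{lemma}\label{lem:cover}
For a set $U$ of size $n$, a cover of cost $\alpha^nn^{O(1)}$ can be computed in
time $\alpha^nn^{O(1)}$.
\end{lemma}

\begin{proof}
If $\alpha=1$, then $b=c=1$ and the queries $(\emptyset,0),\dots,(\emptyset,n)$
suffice. Otherwise, fix an integer constant $d\ge1$ with $8^{1/d}\le\alpha$. Split
$U$ into blocks $U_1,\dots,U_d$ of size at most $\lceil n/d\rceil$, and compute a
cover for each block by Lemma~\ref{lem:greedy}. This takes time
$8^{n/d}n^{O(1)}\le\alpha^nn^{O(1)}$.

For each choice of one query $(X_i,k_i)$ from the cover of each block $U_i$, list
the query
\[
  (X_1\cup\dots\cup X_d,\ k_1+\dots+k_d)
\]
on $U$. It covers $S$ whenever $(X_i,k_i)$ covers $S\cap U_i$ for all $i$, so the
list is a cover. The cost of this query is the product of the costs of the
$(X_i,k_i)$ on their blocks. The list therefore costs at most
\[
  \prod_{i=1}^d(|U_i|+1)^2\alpha^{|U_i|}\le(n+1)^{2d}\alpha^n .
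\]
Every query costs at least $1$, so this also bounds the length of the list.
\end{proof}

\thmDet*

\begin{proof}
Compute a cover for $U_I$ by Lemma~\ref{lem:cover}, and run the subroutine on
$(I,X,k)$ for each of its queries $(X,k)$. If $S$ is a solution, a query that
covers $S$ is a \Yes-instance, and that call returns a solution. The calls take
total time at most $N^{O(1)}$ times the cost of the cover.
\end{proof}

\begin{remark}
The list is a cover whichever values of $b$ and $c$ were used to build it. So the
theorem, and with it Theorem~\ref{thm:random} for deterministic subroutines, holds
even for real constants that cannot be approximated efficiently. Keeping $d$
fixed, run the algorithm in parallel for the $O(n^2)$ pairs of multiples of $1/n$
in a fixed interval $[1,L]$ containing $b+1$ and $c+1$, and stop when one run
finishes. The same applies to Theorem~\ref{thm:enum}.
\end{remark}

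\section{Enumeration}

The solutions covered by a query $(X,k)$ on $U_I$ are exactly the sets $X\cup Y$
with $Y\in\cF_{I,X}^k$. Both remaining theorems follow from this observation.

\thmCount*

\begin{proof}
Sum \eqref{eq:frac} over all $S\in\cF_I$, and apply uniformity and
\eqref{eq:total}:
\[
  |\cF_I|=\sum_{(X,k)}w(X,k)\,|\cF_{I,X}^k|
  \le n^{O(1)}\sum_qw(q)\cost(q)\le\alpha^nn^{O(1)}. \qedhere
\]
\end{proof}

\thmEnum*

\begin{proof}
For each query $(X,k)$ in the cover of Lemma~\ref{lem:cover}, list the sets
$X\cup Y$ with $Y\in\cF_{I,X}^k$. Every listed set is a solution, and every
solution is listed. The time, and hence the length of the list, is
$\alpha^nN^{O(1)}$. Sorting the list removes repetitions within the same bound.
\end{proof}

\section{Conclusion}

The four general theorems of Gaspers and Lee \cite{GL}, and their special cases in
\cite{FGLS}, all follow from the identity \eqref{eq:one}. The base $1+b-\frac1c$ is
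the normalizing constant of the sampling rule: an element is taken with weight
$1-\frac1c$ and left to the subroutine with weight $b$. The case studies of
\cite{GL} use these theorems as black boxes, and we have not revisited them.

Our deterministic algorithm uses exponential space, and the degree of its
polynomial overhead grows as $1+b-\frac1c$ approaches $1$. We do not know whether
its running time can be achieved deterministically in polynomial space when the
subroutine runs in polynomial space.

\end{document}
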